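\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\T}{\mathsf T}

\title{Two-Point Covers in the Erd\H{o}s--Frankl--Pach Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ahlswede--Khachatrian construction for the Erd\H{o}s--Frankl--Pach problem and its recursive improvement by Zhao and Ge are both covered by two points. We prove that every $(d+1)$-uniform family on $n$ points that has VC-dimension at most $d$ and is covered by two points has at most
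\[
 \binom{n-1}{d}+\binom{n-2}{d-2}
\]
members, provided that a prime larger than $d$ divides $n-2d$. For fixed $d\ge3$ and all large $n$, the largest such family exceeds the Ahlswede--Khachatrian value by $\Theta(n^{d-3})$. In answer to a question of Zhao and Ge, we also determine the best possible gain of their lifting method up to an absolute constant factor, for all $d\ge3$ and $n\ge3d+2$. The proofs use a pairing of missing traces whose rank drops modulo a suitable prime. The unrestricted problem is not settled here; for it we show that a limiting density exists when $d/n$ tends to a constant outside a countable set.
\end{abstract}

\section{Introduction}
For a family $\cF$ of finite sets and a set $S$, put $\Tr_{\cF}(S)=\{F\cap S:F\in\cF\}$. A subset of $S$ outside $\Tr_{\cF}(S)$ is a \emph{missing trace}. We say that $\cF$ shatters $S$ when no trace is missing, and we write $\VC(\cF)$ for the largest size of a set that $\cF$ shatters. The Erd\H{o}s--Frankl--Pach problem \cite{Erdos,FP} asks for
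\[
 M_d(n)=\max\left\{|\cF|:\cF\subseteq\binom{[n]}{d+1},\ \VC(\cF)\le d\right\}.
\]
A star has $\binom{n-1}{d}$ members, and Frankl and Pach \cite{FP} showed that $M_d(n)\le\binom nd$. Ahlswede and Khachatrian \cite{AK} found a family of size
\begin{equation}\label{eq:AK}
 \binom{n-1}{d}+\binom{n-4}{d-2},
\end{equation}
which Mubayi and Zhao \cite{MZ} conjectured to be optimal for large $n$. Wang, Xu and Zhang \cite{WXZ} confirmed this for $d=2$. For every $d\ge3$ it was refuted by Zhao and Ge \cite{ZG1,ZG2} and, independently, by Tran and Xu \cite{TX}. Their constructions gain a term of order $n^{d-3}$ over \eqref{eq:AK}.

The upper bounds in the literature do not reach this scale. After the work of Ge, Xu, Yip, Zhang and Zhao \cite{GXYZZ} and of Chao, Xu, Yip and Zhang \cite{CXYZ}, Yang and Yu \cite{YY} proved that $M_d(n)\le\binom{n-1}{d}+O_d(n^{d-2})$.

We give an upper bound that does reach it, for families with a \emph{two-point cover}: a pair of points that meets every member. This class contains the Ahlswede--Khachatrian family and every family produced by the two-cover lifting of Zhao and Ge.

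\begin{theorem}\label{thm:main}
Let $d\ge2$ and $n\ge2d$, and suppose that some prime $q>d$ divides $n-2d$. If $\cF\subseteq\binom{[n]}{d+1}$ has a two-point cover and $\VC(\cF)\le d$, then
\begin{equation}\label{eq:main}
 |\cF|\le\binom{n-1}{d}+\binom{n-2}{d-2}.
\end{equation}
\end{theorem}

The bound is attained for $d=2$, where it equals \eqref{eq:AK}. For $n=2d$ it is attained by the family of all $(d+1)$-sets meeting a fixed pair. For $n=2d+1$ that family violates \eqref{eq:main}, so some hypothesis on $n$ is necessary. When $d$ is fixed, our hypothesis fails for only $O((\log N)^d)$ integers $n\le N$.

For $d\ge3$, the construction of \cite{ZG2} has a two-point cover and exceeds \eqref{eq:AK} by at least $\binom{n-6}{d-3}$. The bound \eqref{eq:main} exceeds \eqref{eq:AK} by $\binom{n-3}{d-3}+\binom{n-4}{d-3}$. Thus the two gains differ by a factor of at most $2+O(d/n)$. If only the order of the gain is required, the arithmetic condition can be removed.

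\begin{cor}\label{cor:alln}
Fix $d\ge3$. As $n\to\infty$, the largest size of a family $\cF\subseteq\binom{[n]}{d+1}$ with a two-point cover and $\VC(\cF)\le d$ is
\[
 \binom{n-1}{d}+\binom{n-4}{d-2}+\Theta_d(n^{d-3}).
\]
\end{cor}

For the lifting method itself we obtain estimates that are uniform in $d$. Following \cite{ZG1,ZG2}, call $\cA,\cB\subseteq\binom Wd$ an \emph{admissible covering pair} if $\cA\cup\cB=\binom Wd$ and neither family shatters a member of $\cA\cap\cB$. Let $G_d(m)$ be the largest value of $|\cA\cap\cB|$ over such pairs with $|W|=m$. The largest lifted family on $m+2$ points has $\binom{m+1}{d}+G_d(m)$ members. Zhao and Ge \cite{ZG1} proved that
\begin{equation}\label{eq:ZG}
 G_d(m)\ge\binom{m-2}{d-2}+M_{d-3}(m-3)\ge\binom{m-2}{d-2}+\binom{m-4}{d-3}
\end{equation}
for $d\ge3$ and $m\ge d+1$, and they raised the problem of determining or sharply bounding $G_d(m)$.

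\begin{theorem}\label{thm:overlap}
For all $d\ge2$ and $m\ge3d$, we have $G_d(m)\le\sum_{i=0}^{d-2}\binom mi$. Consequently, for all $d\ge3$ and $m\ge3d$,
\[
 \frac16\binom m{d-3}\le G_d(m)-\binom{m-2}{d-2}\le4\binom m{d-3}.
\]
\end{theorem}

These results fall short of the full problem in two respects. They give no upper bound for $M_d(n)$ itself, since an extremal family need not have a two-point cover; the constructions of \cite{TX} and \cite[Section~3]{ZG2} have none. They also leave the coefficient of the third term undetermined. A limit theorem for unrestricted families is proved in Section~\ref{sec:concluding}.

The proofs combine three known tools. Turning a missing trace into a polynomial is the standard device of the algebraic approach to this problem; see \cite{GXYZZ}. The commutation relation for inclusion matrices is classical; see \cite{Stanley}. Inclusion matrices modulo a prime were brought into the problem by Mubayi and Zhao \cite{MZ}. The step that we believe to be new is to pair the certificates coming from the two covering points against each other, in a characteristic in which this pairing factors through the $(d-2)$-sets.

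Below we write $Sa$ for $S\cup\{a\}$, and similarly $Sb$ and $Sab$. We use freely that a $(d+1)$-uniform family has VC-dimension at most $d$ exactly when it shatters none of its own members \cite[Lemma~2.1]{ZG2}.

\section{Modular pairing}

Let $d\ge2$, let $|W|=m$, and let $\cF$ be a $(d+1)$-uniform family on $W\cup\{a,b\}$ in which every member meets $\{a,b\}$. Put $n=m+2$ and write
\[
 \cF=\{Sa:S\in\cA\}\cup\{Sb:S\in\cB\}\cup\{Rab:R\in\cC\},
\]
where $\cA,\cB\subseteq\binom Wd$ and $\cC\subseteq\binom W{d-1}$. Define
\[
 \cO=\cA\cap\cB,\qquad
 \cN=\binom Wd\setminus(\cA\cup\cB),\qquad
 \cM=\binom W{d-1}\setminus\cC.
\]
The members of $\cO$ are called \emph{overlaps}. Since $|\cA|+|\cB|=\binom md+|\cO|-|\cN|$, we have
\begin{equation}\label{eq:excess}
 |\cF|=\binom{n-1}{d}+e(\cF),\qquad\text{where}\quad e(\cF)=|\cO|-|\cN|-|\cM|.
\end{equation}
The first lemma expresses the VC condition in terms of the overlaps.

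\begin{lemma}\label{lem:types}
We have $\VC(\cF)\le d$ if and only if every $O\in\cO$ satisfies at least one of the following:
\begin{itemize}
\item[{\rm(0)}] neither $\cA$ nor $\cB$ shatters $O$;
\item[{\rm(1)}] $\cA\cup\cC$ does not shatter $O$;
\item[{\rm(2)}] $\cB\cup\cC$ does not shatter $O$.
\end{itemize}
\end{lemma}

\begin{proof}
The trace $R$ is missing on a member $Rab$. If $S\in\cA\setminus\cB$, then the trace $S$ is missing on $Sa$, and symmetrically for $S\in\cB\setminus\cA$. So only the members $Oa$ and $Ob$ with $O\in\cO$ can be shattered.

The traces on $Oa$ that contain $a$ come from $\cA\cup\cC$, and the others come from $\cB$. Hence $Oa$ is unshattered exactly when (1) holds or $\cB$ does not shatter $O$. Likewise, $Ob$ is unshattered exactly when (2) holds or $\cA$ does not shatter $O$. Condition (1) implies that $\cA$ does not shatter $O$, and (2) implies that $\cB$ does not. The lemma follows.
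\end{proof}

When $\VC(\cF)\le d$, fix a partition $\cO=\cO_0\cup\cO_1\cup\cO_2$ in which the members of $\cO_i$ satisfy condition $(i)$.

We next set up the linear algebra. Let $q>d$ be prime, and let $V_j$ be the space of functions $\binom Wj\to\mathbb F_q$ with the standard dot product. Define $U_j:V_j\to V_{j+1}$ by
\[
 (U_jv)(S)=\sum_{T\subset S,\ |T|=j}v(T).
\]
We abbreviate $U=U_{d-1}$ and $D=U_{d-2}^{\T}$. Thus $U$ maps $V_{d-1}$ to $V_d$, and $D$ maps $V_{d-1}$ to $V_{d-2}$.

\begin{lemma}[Modular pairing]\label{lem:pairing}
Suppose that $m\equiv2d-2\pmod q$. Then
\[
 Uv\cdot Uw=Dv\cdot Dw\qquad\text{for all }v,w\in V_{d-1},
\]
and $DD^{\T}$ is invertible.
\end{lemma}

\begin{proof}
For $j\ge1$ we have
\begin{equation}\label{eq:commute}
 U_j^{\T}U_j=U_{j-1}U_{j-1}^{\T}+(m-2j)I.
\end{equation}
Indeed, for distinct $j$-sets $T,T'$, both products have entry $1$ if $|T\cap T'|=j-1$ and entry $0$ otherwise. Their diagonal entries are $m-j$ and $j$. Taking $j=d-1$ gives $U^{\T}U=D^{\T}D$, which is the first assertion.

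Over the algebraic closure of $\mathbb F_q$, the matrices $U_{j-1}U_{j-1}^{\T}$ and $U_{j-1}^{\T}U_{j-1}$ have the same nonzero eigenvalues. Also $U_0^{\T}U_0=(m)$. By \eqref{eq:commute} and induction, every eigenvalue of $U_j^{\T}U_j$ equals
\[
 \sum_{t=i}^j(m-2t)=(j-i+1)(m-i-j)
\]
for some $0\le i\le j$. For $j=d-2$ this is congruent to $(d-1-i)(d-i)$, and both factors lie between $1$ and $d$. Hence $DD^{\T}=U_{d-2}^{\T}U_{d-2}$ is invertible.
\end{proof}

The following vectors record a missing trace on a $d$-set.

\begin{lemma}\label{lem:certificate}
Let $O\in\binom Wd$ and $X\subsetneq O$. There is a vector $v=v_{O,X}\in V_{d-1}$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] $(Uv)(O)=1$, and $(Uv)(S)=0$ whenever $S\ne O$ and $S\cap O\ne X$.
\item[{\rm(ii)}] $v$ is the sum of a vector in $\im D^{\T}$ and a vector supported on $\{R:R\cap O=X\}$.
\item[{\rm(iii)}] $(Dv)(Z)$ depends only on $Z\cap O$.
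\end{itemize}
\end{lemma}

\begin{proof}
Consider the polynomial
\[
 P=\prod_{i\in O}x_i-\prod_{i\in X}x_i\prod_{i\in O\setminus X}(x_i-1)
  =\sum_{T\subsetneq O}c_T\prod_{i\in T}x_i,
\]
and write $P(S)$ for its value at the indicator vector of $S$. If $S\cap O\ne X$, then $P(S)$ is $1$ when $O\subseteq S$ and $0$ otherwise. Define
\[
 v(R)=\sum_{T\subseteq R\cap O}\frac{c_T}{d-|T|}\qquad(|R|=d-1).
\]
The denominators are invertible because $q>d$. If $T$ is a proper subset of a $d$-set $S$, then exactly $d-|T|$ of the $(d-1)$-subsets of $S$ contain $T$. Therefore $(Uv)(S)=P(S)$, which gives (i).

The function $R\mapsto P(R)$ on $\binom W{d-1}$ is supported on $\{R:R\cap O=X\}$. The difference $v(R)-P(R)$ is a linear combination of the functions $R\mapsto\mathbf 1[T\subseteq R]$ with $|T|\le d-2$. Each of these lies in $\im D^{\T}$, since $D^{\T}$ sends $Z\mapsto\mathbf 1[T\subseteq Z]$ to $R\mapsto(d-1-|T|)\mathbf 1[T\subseteq R]$. This proves (ii).

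Finally, $v$ is invariant under all permutations of $W\setminus O$. So is $Dv$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $m=n-2\equiv2d-2\pmod q$. By \eqref{eq:excess}, we must show that $e(\cF)\le\binom m{d-2}$.

For $O\in\cO_0\cup\cO_1$, choose $X\subseteq O$ outside $\Tr_{\cA}(O)$. If $O\in\cO_1$, choose it outside $\Tr_{\cA\cup\cC}(O)$. Since $O\in\cA$, we have $X\ne O$, and we put $v_O=v_{O,X}$. For $O\in\cO_0\cup\cO_2$, define $w_O$ in the same way with $\cB$ and $\cO_2$ in place of $\cA$ and $\cO_1$. By Lemma~\ref{lem:certificate}(i),
\begin{equation}\label{eq:dual}
 (Uv_O)(S)=\mathbf 1[S=O]\quad(S\in\cA),\qquad
 (Uw_O)(S)=\mathbf 1[S=O]\quad(S\in\cB).
\end{equation}
In particular, the vectors $v_O$ are linearly independent, and so are the vectors $w_O$. Define
\begin{align*}
 L&=\{v\in\operatorname{span}\{v_O:O\in\cO_0\cup\cO_1\}:Uv\text{ vanishes on }\cN\},\\
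 L'&=\operatorname{span}\{w_O:O\in\cO_2\}.
\end{align*}
Then
\begin{equation}\label{eq:dimL}
 \dim L+\dim L'\ge|\cO|-|\cN|.
\end{equation}
We bound separately the images and the kernels of $D$ on these two spaces.

Let $v=\sum_O\lambda_Ov_O\in L$ and $O'\in\cO_0\cup\cO_2$. The function $Uv$ vanishes on $\cN$ and on $\cA\setminus\cB$, so it is supported on $\cB$. Lemma~\ref{lem:pairing} and \eqref{eq:dual} give
\begin{equation}\label{eq:test}
 Dv\cdot Dw_{O'}=Uv\cdot Uw_{O'}=(Uv)(O')=
 \begin{cases}
 \lambda_{O'}&\text{if }O'\in\cO_0,\\
 0&\text{if }O'\in\cO_2.
 \end{cases}
\end{equation}
Thus $DL$ and $DL'$ are orthogonal subspaces of $V_{d-2}$. The dot product is nondegenerate, so
\begin{equation}\label{eq:image}
 \dim DL+\dim DL'\le\binom m{d-2}.
\end{equation}

For the kernels, let $E$ be the sum of $\im D^{\T}$ and the space of vectors supported on $\cM$. Then $\dim E\le\binom m{d-2}+|\cM|$. Moreover $DE=V_{d-2}$, because $DD^{\T}$ is invertible. Hence
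\[
 \dim(E\cap\ker D)\le|\cM|.
\]
By Lemma~\ref{lem:certificate}(ii), the space $E$ contains $v_O$ for $O\in\cO_1$ and $w_O$ for $O\in\cO_2$. In particular $L'\subseteq E$. If $v\in L\cap\ker D$, then \eqref{eq:test} shows that $\lambda_O=0$ for all $O\in\cO_0$, so $v\in E$ as well.

We also have $L\cap L'=\{0\}$. Indeed, if $v\in L'$, then $Uv$ vanishes on $\cO_0\cup\cO_1$ by \eqref{eq:dual}; if also $v\in L$, these values are exactly its coefficients $\lambda_O$. It follows that
\begin{equation}\label{eq:kernel}
 \dim(L\cap\ker D)+\dim(L'\cap\ker D)\le|\cM|.
\end{equation}
Adding \eqref{eq:image} and \eqref{eq:kernel} and comparing with \eqref{eq:dimL}, we obtain
\[
 |\cO|-|\cN|\le\binom m{d-2}+|\cM|,
\]
as required.
\end{proof}

For an admissible covering pair, the congruence can be arranged by enlarging the ground set. The cost is small, because the certificates do not distinguish the new points from one another.

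\begin{proof}[Proof of Theorem \ref{thm:overlap}]
Let $(\cA,\cB)$ be an admissible covering pair on $W$, and put $\cO=\cA\cap\cB$. For each $O\in\cO$, choose $X_O,Y_O\subsetneq O$ with $X_O\notin\Tr_{\cA}(O)$ and $Y_O\notin\Tr_{\cB}(O)$. Take a prime $q>m$ and a set $W^+\supseteq W$ with $|W^+|=q+2d-2$. We apply Lemmas~\ref{lem:pairing} and~\ref{lem:certificate} on $W^+$, and put $v_O=v_{O,X_O}$ and $w_O=v_{O,Y_O}$.

Let $O,O'\in\cO$, possibly equal. We claim that no $d$-set $S\subseteq W^+$ satisfies both $S\cap O=X_O$ and $S\cap O'=Y_{O'}$. Suppose that $S$ does. Since $m\ge3d$, we can replace $S\setminus(O\cup O')$ by equally many points of $W\setminus(O\cup O')$. The resulting $d$-subset of $W$ has the same two traces, so it lies in neither $\cA$ nor $\cB$, a contradiction.

We also have $O'\cap O\ne X_O$ and $O\cap O'\ne Y_{O'}$, since $O,O'\in\cA\cap\cB$. By Lemma~\ref{lem:certificate}(i), the supports of $Uv_O$ and $Uw_{O'}$ are therefore disjoint when $O\ne O'$, and they meet only in $O$ when $O=O'$. Thus
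\[
 Dv_O\cdot Dw_{O'}=Uv_O\cdot Uw_{O'}=\mathbf 1[O=O'],
\]
so the vectors $Dv_O$ are linearly independent. By Lemma~\ref{lem:certificate}(iii), each of them is a function of $Z\cap W$, where $Z$ ranges over $\binom{W^+}{d-2}$. Such functions form a space of dimension at most $\sum_{i\le d-2}\binom mi$. This proves the first assertion.

Now let $d\ge3$. Since $m\ge3d$, we have $\sum_{i\le d-3}\binom mi\le2\binom m{d-3}$. Also
\[
 \binom m{d-2}-\binom{m-2}{d-2}=\binom{m-1}{d-3}+\binom{m-2}{d-3}\le2\binom m{d-3}.
\]
These give the upper estimate. The lower estimate follows from \eqref{eq:ZG} and
\[
 \binom{m-4}{d-3}\ge\left(1-\frac{d-3}{m-3}\right)^4\binom m{d-3}\ge\frac{16}{81}\binom m{d-3}.\qedhere
\]
\end{proof}

For general two-point covers we reach the congruence by deleting points instead.

\begin{proof}[Proof of Corollary \ref{cor:alln}]
The lower bound follows from \eqref{eq:ZG}. For the upper bound, let $\cF$ have a two-point cover and $\VC(\cF)\le d$, and keep the notation of \eqref{eq:excess}. We may assume that $e(\cF)\ge0$. It suffices to prove that $e(\cF)\le\binom m{d-2}+O_d(m^{d-3})$.

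For $O\in\cO_1$, let $X_O$ be a largest subset of $O$ outside $\Tr_{\cA\cup\cC}(O)$. For $O\in\cO_2$, define $X_O$ in the same way using $\cB\cup\cC$. Put
\[
 \cO^*=\{O\in\cO_1\cup\cO_2:|X_O|=d-1\}.
\]
If $O\in\cO^*$, then $X_O\in\cM$, and $O$ is the only overlap containing $X_O$. Hence $y=|\cM|-|\cO^*|$ is nonnegative, and
\begin{equation}\label{eq:ey}
 e(\cF)+y=|\cO_0|-|\cN|+|(\cO_1\cup\cO_2)\setminus\cO^*|.
\end{equation}

We first show that the last term is $O_d(m^{d-2})$, by a sunflower argument of the kind used in \cite{CXYZ}. Suppose that more than $d!\,d^d$ members $O$ of $\cO_1$ have the same set $X_O=X$. By the sunflower lemma \cite{ER}, some $d+1$ of the sets $O\setminus X$ form a sunflower, with kernel $K$ say. Every member of $\cA\cup\cC$ containing $X$ meets all these $d+1$ sets and has at most $d$ elements, so it meets $K$. For any $O$ in the sunflower, $O\setminus K$ is then a missing trace strictly larger than $X$, a contradiction. The same holds for $\cO_2$. Since $|X_O|\le d-2$ outside $\cO^*$, the estimate follows.

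By Sylvester's theorem, a product of $d$ consecutive integers, each larger than $d$, has a prime factor larger than $d$; see \cite{ErdosS}. So for large $n$ there is $j\in\{0,\dots,d-1\}$ such that $n-j-2d$ has a prime factor larger than $d$. Let $J$ be a uniformly random $j$-subset of $W$. Let $\cF_J$ consist of the members of $\cF$ disjoint from $J$, together with the sets $X_Oab$ for which
\[
 O\in\cO^*,\qquad X_O\cap J=\emptyset,\qquad O\cap J\ne\emptyset.
\]

We check that $\VC(\cF_J)\le d$ using Lemma~\ref{lem:types}. Condition (0) is unaffected by the added sets. Suppose that an added set $X_Oab$ satisfied $X_O\cap O'=X_{O'}$ for some $O'\in\cO_1\cup\cO_2$ disjoint from $J$. The single point of $O\setminus X_O$ lies in $J$, so we would have $O\cap O'=X_{O'}$. This is impossible, because $O\in\cA\cap\cB$. Hence conditions (1) and (2) are preserved too.

Regard $\cF_J$ as a family on $n-j$ points. For each $O\in\cO^*$, the contributions of $O$ and $X_O$ to $e(\cF_J)$ sum to zero. Writing $\theta_i=\binom{m-j}{i}/\binom mi=1-O_d(1/m)$ for $i\le d$, we obtain from Theorem~\ref{thm:main}
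\begin{equation}\label{eq:average}
 \theta_d\bigl(e(\cF)+y\bigr)-\theta_{d-1}y=\mathbb E\,e(\cF_J)\le\binom m{d-2}.
\end{equation}
The derivation of \eqref{eq:average} did not use $e(\cF)\ge0$.

It remains to bound $y$. Form $\cF'$ from $\cF$ by deleting $Oa$ for every $O\in\cO_1\cup\cO_2$ and adding $Rab$ for every $R\in\cM$. By Lemma~\ref{lem:types}, $\VC(\cF')\le d$. We have $e(\cF')=|\cO_0|-|\cN|$, and the value of $y$ for $\cF'$ is zero. Applying \eqref{eq:average} to $\cF'$ gives $|\cO_0|-|\cN|\le\theta_d^{-1}\binom m{d-2}$. Now \eqref{eq:ey} and $e(\cF)\ge0$ yield $y=O_d(m^{d-2})$. Substituting this into \eqref{eq:average} for $\cF$ gives $e(\cF)\le\binom m{d-2}+O_d(m^{d-3})$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We add a result that needs no covering hypothesis and concerns the range in which $d$ is proportional to $n$. For $1\le k\le n$, put
\[
 \mu(n,k)=M_{k-1}(n)\Big/\binom nk.
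\]
Every finite construction can be transferred to all higher uniformities.

\begin{prop}\label{prop:transfer}
Let $1\le k\le n\le N$ and $k\le K\le N$, and let $G$ be a uniformly random $K$-subset of $[N]$. Then
\[
 \mu(N,K)\ge\mu(n,k)\,\Pr\bigl[|G\cap[n]|\ge k\bigr].
\]
\end{prop}

\begin{proof}
Let $\cF\subseteq\binom{[n]}k$ be extremal. Let $\cG$ consist of the $K$-subsets of $[N]$ whose $k$ smallest elements form a member of $\cF$.

Take $H\in\cG$, let $F$ be its set of $k$ smallest elements, and let $X$ be a trace of $\cF$ missing on $F$. Suppose that $H'\in\cG$ has trace $X\cup(H\setminus F)$ on $H$. Then $H'$ has at least $K-k$ elements larger than $\max F$. Hence the set $F'\in\cF$ of its $k$ smallest elements contains all its elements that are at most $\max F$. It follows that $F'\cap F=H'\cap F=X$, a contradiction. So $\VC(\cG)\le K-1$.

Now relabel $\cF$ by a uniformly random permutation of $[n]$. Each $K$-set with at least $k$ elements in $[n]$ belongs to $\cG$ with probability $\mu(n,k)$. Some relabelling therefore gives the stated density.
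\end{proof}

For $0<p<1$, define the nondecreasing function
\[
 \phi(p)=\sup_{1\le k\le n}\ \mu(n,k)\,\Pr\bigl[\operatorname{Bin}(n,p)\ge k\bigr].
\]

\begin{cor}\label{cor:limit}
If $\phi$ is continuous at $p$, and in particular for all but countably many $p\in(0,1)$, then
\[
 M_d(n)=\bigl(\phi(p)+o(1)\bigr)\binom n{d+1}\qquad\text{as }n\to\infty\text{ and }d/n\to p.
\]
\end{cor}

\begin{proof}
Let $N\to\infty$ and $K/N\to p$. For fixed $n$, the random variable $|G\cap[n]|$ converges in distribution to $\operatorname{Bin}(n,p)$. Proposition~\ref{prop:transfer} thus gives $\liminf\mu(N,K)\ge\phi(p)$. For $p<p'<1$ we have $\Pr[\operatorname{Bin}(N,p')\ge K]\to1$, so the definition of $\phi$ gives $\limsup\mu(N,K)\le\phi(p')$. Let $p'$ decrease to $p$.
\end{proof}

The main question left open is whether Theorem~\ref{thm:main} holds without the two-point cover. Deleting the members that avoid a given pair shows that \eqref{eq:main} can fail by at most the number of such members. The examples with $M_2(6)\ge13$ and $M_3(8)\ge45$ in \cite{WXZ} do exceed \eqref{eq:main}, but both have $n-2d=2$, so they do not satisfy its arithmetic hypothesis.

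\end{document}
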